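\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ol}{\overline}
\newcommand{\bb}{\mathbf b}
\newcommand{\vv}{\mathbf v}
\newcommand{\Fil}{\operatorname{Fil}^{\Z\times\C}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sdim}{sdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

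\begin{document}

\title{Two filtrations suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of Entova-Aizenbud, Serganova and Sherman which realizes the semisimplification of $\Rep\gl(1|1)$ through two spectral sequences and the Duflo--Serganova functor $DS_{x+y}$. Their filtration on $DS_{x+y}$ turns out to consist of the intersections of two weight filtrations, as one sees by cutting a coboundary in two. The same cut, made in a Hom complex, proves fullness. Neither the classification of indecomposable modules nor their tensor product rules are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Lie superalgebra $\g=\gl(1|1)$ has even basis vectors $h,c$ and odd basis vectors $x,y$, with $c$ central and
\[
[h,x]=x,\qquad [h,y]=-y,\qquad [x,y]=c,\qquad [x,x]=[y,y]=0 .
\]
Let $\CC=\Rep_{\g_{\ol0}}\gl(1|1)$ be the category of finite-dimensional modules which are semisimple over $h$ and $c$. For $V\in\CC$, the operators $x$ and $y$ are anticommuting differentials on the invariants $V^c$. They give rise to the cohomology $DS_{x+y}V$ of $x+y$, and to two spectral sequences. The one that begins with $x$ has limit $DS^\infty_{x,y}V$, and the one that begins with $y$ has limit $DS^\infty_{y,x}V$. Entova-Aizenbud, Serganova and Sherman \cite{ESS} filter these three spaces by the images of certain zigzag modules $W(n)$.

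\subsection{Relations between functors}
The resulting functors fit into the following diagram, whose terms are all defined in Section \ref{sec:prelim}.
\[
\xymatrix@C=3.5em{
 & \CC \ar[d]^{DS_{x+y}} \ar@/_1.5pc/[ddl]_{DS^\infty_{x,y}} \ar@/^1.5pc/[ddr]^{DS^\infty_{y,x}} & \\
 & \Fil \ar[dl]^{\Gr_{a_1}} \ar[dr]_{\Gr_{a_2}} & \\
 \Rep\g_m^{fil} \ar[d]_{\Gr} & & \Rep\g_m^{fil} \ar[d]^{\Gr} \\
 \Rep\g_m\times\Rep\G_m & & \Rep\g_m\times\Rep\G_m \ar[ll]_{\Phi_\phi}
}
\]
Our aim is a simple proof of the main theorem of \cite{ESS}, stated there as Theorem 1.2.

\begin{thm}\label{thm:main}
The functors in the diagram are symmetric monoidal, and the following statements hold, with all isomorphisms respecting tensor products.
\begin{enumerate}
\item Both $DS^\infty_{x,y}$ and $DS^\infty_{y,x}$ are full and essentially surjective onto $\Rep\g_m^{fil}$. Contragredient duality exchanges them: $DS^\infty_{x,y}\circ(-)^\vee\cong(-)^\vee\circ DS^\infty_{y,x}$.
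\item Both $DS^{ss}_{x,y}:=\Gr\circ DS^\infty_{x,y}$ and $DS^{ss}_{y,x}:=\Gr\circ DS^\infty_{y,x}$ are semisimplification functors for $\CC$, and $DS^{ss}_{x,y}\cong\Phi_\phi\circ DS^{ss}_{y,x}$.
\item $DS_{x+y}$ is full and essentially surjective onto $\Fil$.
\item $DS^\infty_{x,y}\cong\Gr_{a_1}\circ DS_{x+y}$ and $DS^\infty_{y,x}\cong\Gr_{a_2}\circ DS_{x+y}$.
\end{enumerate}
\end{thm}

Here the objects of $\Fil$ are the direct sums of filtered lines. This is how \cite{ESS} describes them, although the definition printed there admits further objects, for which essential surjectivity in (3) fails; see Remark \ref{rem:fil}.

\subsection{The method and earlier work}
The proof in \cite{ESS} starts from the list of all indecomposable modules. It evaluates the spectral sequences on this list, proves a K\"unneth formula page by page, and derives tensor product rules and the images of Hom spaces. The functor $DS_{x+y}$ comes last.

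We begin with $DS_{x+y}$ and treat all modules at once. Write $H_{\le a}$ and $H_{\ge a}$ for the spaces of classes having a representative with weights in $a-2\N$ and in $a+2\N$, respectively. The key point is that
\[
\text{the classes coming from the twist $W(n)_r$ form the space } H_{\le r+n}\cap H_{\ge r-n}.
\]
For $n=r=0$, applied to the module $\Hom_\C(V,V')$, this is the fullness of $DS_{x+y}$. Everything else follows from the fact that two flags have a common adapted basis, together with the K\"unneth formula for complexes of vector spaces.

The semisimplification of $\Rep GL(1|1)$ was first determined by Heidersdorf \cite{H}. For double complexes, the decomposition into squares and zigzags is proved by Khovanov--Qi \cite{KQ} and by Stelzig \cite{S}. Stelzig deduces from it that the two filtrations on total cohomology count the zigzags of odd length, and he computes tensor products. This is the closest precedent for our point of view. The decomposition has recently been interpreted through Rees modules in \cite{M}.

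The device of cutting a coboundary is known in Hodge theory. Popovici, Stelzig and Ugarte \cite[\S2.1]{PSU} use it to show that a de Rham class in $F^p\cap\ol{F}{}^q$ of degree $p+q$ has a representative of type $(p,q)$, which is the case $n=0$ above. What we add is its use for all $n$ and in the Hom complex, where it replaces the decomposition theorem.

\subsection{Summary of article}
Section 2 collects definitions. Section 3 proves part (3) of Theorem \ref{thm:main}, and Section 4 deduces the other parts. Section 5 gives two consequences. The appendix treats the finite pages, which the theorem does not need. No result of \cite{ESS} is used. The branching theorems of \cite{ESS} are separate applications, and we do not revisit them.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation}
All spaces are finite-dimensional complex super vector spaces, morphisms are even, $\Pi$ is the parity shift, and $0\in\N$. Weights are eigenvalues of $h$. The twist $V_r$ is $V$ with all weights raised by $r\in\C$. We write $M_{(a)}$ for a weight space of $M$ and $v_a$ for a weight component of a vector $v$. Put
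\[
M_{\le a}=\bigoplus_{k\in\N}M_{(a-2k)},\qquad M_{\ge a}=\bigoplus_{k\in\N}M_{(a+2k)},
\]
and let $v_{\le a}$, $v_{\ge a}$ be the corresponding parts of $v$. Note that only weights congruent to $a$ modulo $2\Z$ occur here.

A basis is \emph{adapted} to a family of subspaces if each of them is spanned by basis vectors. The following fact is standard.

\begin{lemma}\label{lem:flags}
Any two finite chains of subspaces of a vector space have a common adapted basis.
\end{lemma}

\begin{proof}
Let the chains $(A_i)$ and $(B_j)$ increase from $0$ to the whole space. Choose a complement $C_{ij}$ to $(A_{i-1}\cap B_j)+(A_i\cap B_{j-1})$ in $A_i\cap B_j$. By induction, $A_i\cap B_j$ is the sum of the $C_{i'j'}$ with $i'\le i$ and $j'\le j$. The sum is direct, because $C_{ij}$ meets $A_{i-1}+(A_i\cap B_{j-1})$ trivially, and this space contains every lexicographically earlier $C_{i'j'}$.
\end{proof}

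We always apply the lemma separately in each parity and each class of weights modulo $2\Z$.

\subsection{The target categories}
The category $\Rep\g_m^{fil}$ consists of semisimple $\C\langle h\rangle$-modules with a finite increasing filtration $(F_n)_{n\in\Z}$ by submodules. It is rigid, with $F_n(E^*)=(F_{-n-1}E)^\perp$. The category $\Rep\g_m\times\Rep\G_m$ consists of $\Z$-graded semisimple $\C\langle h\rangle$-modules. We write $\Gr E=\bigoplus_nE[n]$, where $E[n]=F_nE/F_{n-1}E$. The autoequivalence $\Phi_\phi$ raises weights by $2n$ in degree $n$; it is the twist by $\phi(h,z)=(h+2z,z)$.

In both categories every object is a sum of lines, and a line is determined by its parity, weight and degree. A nonzero morphism from a line of degree $n$ to a line of degree $m$ requires equal parities and equal weights. Given these, it exists exactly when $n\ge m$ in the filtered case, and exactly when $n=m$ in the graded case.

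Set $a_1=(1,-1)$ and $a_2=(1,1)$. Order $\Z\times\C$ by letting $\bb\ge\vv$ when $\bb-\vv\in\N a_1+\N a_2$. Equivalently,
\begin{equation}\label{eq:order}
(n,r)\ge(m,s)\iff r+n\in(s+m)+2\N\ \text{ and }\ r-n\in(s-m)-2\N .
\end{equation}
Consider spaces $U$ with an increasing family of subspaces $(U^\bb)_{\bb\in\Z\times\C}$. Morphisms are the maps preserving these subspaces, and $(U\otimes U')^\bb=\sum_\vv U^\vv\otimes U'^{\,\bb-\vv}$. Let $\C_\vv$ be the even line with $\C_\vv^\bb\ne0$ exactly for $\bb\ge\vv$. Then $\Fil$ is the full subcategory of direct sums of the lines $\C_\vv$ and $\Pi\C_\vv$. For $i=1,2$, the functor $\Gr_{a_i}\colon\Fil\to\Rep\g_m^{fil}$ is given in weight $t$ by
\[
(\Gr_{a_i}U)_{(t)}=\sum_{k\in\Z}U^{(0,t)+ka_i}\Big/\sum_{k\in\Z}U^{(-2,t)+ka_i},
\]
where $F_n$ is the image of $U^{(0,t)+na_i}$.

\begin{remark}\label{rem:fil}
In \cite[\S4.4]{ESS} all increasing exhaustive families are allowed, and the indecomposables are then stated to be the lines above. But take distinct lines $L_0,L_1,L_2$ in $U=\C^2$ and put $U^\bb=\sum_{(0,2j)\le\bb}L_j$. The indices $(0,2j)$ are incomparable, so this object has only scalar endomorphisms and is not a sum of lines. For the larger category, our proof shows that $DS_{x+y}$ is full and that its essential image consists exactly of the sums of lines.
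\end{remark}

\subsection{The modules $W(n)$ and contragredient duality}
For $n\in\Z$, the module $W(n)$ has a basis $w_j$ indexed by the integers $|j|\le|n|$. The vector $w_j$ has weight $j$, and it is even exactly when $j\equiv n\pmod 2$. For each odd vector $w_j$ we impose
\[
xw_{j-1}=w_j=-yw_{j+1}\quad(n\ge0),\qquad\qquad yw_j=w_{j-1},\ \ xw_j=-w_{j+1}\quad(n<0).
\]
All other actions of $x,y,c$ on basis vectors are zero. Thus $W(0)$ is the trivial module. Changing the signs in these relations only rescales the basis.

Let $\sigma$ be the automorphism $(h,c,x,y)\mapsto(-h,-c,-y,x)$ of $\g$, and set $V^\vee=(V^*)^\sigma$. The same formula defines $(-)^\vee$ on the target categories of $\C\langle h\rangle$-modules, where $\sigma$ negates $h$ and keeps the filtration. Reversing the basis, with suitable signs, gives
\begin{equation}\label{eq:Wsigma}
(W(n)_r)^\sigma\cong W(n)_{-r}.
\end{equation}

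\subsection{The Duflo--Serganova functor}\label{ssec:DS}
Throughout, $V\in\CC$, $M=V^c$, $d=x+y$, and
\[
H=H(V)=DS_{x+y}V=\ker(d|_M)/dM .
\]
For a second module $V'$ we write $M'$ and $H'$. The K\"unneth formula gives
\[
H(V\otimes V')=H\otimes H',\qquad H(\Hom_\C(M,M'))=\Hom_\C(H,H').
\]
In the first formula, $(V\otimes V')^c$ is the sum of $M\otimes M'$ and the submodules $V^{c=\lambda}\otimes V'^{\,c=-\lambda}$ with $\lambda\ne0$. The latter contribute nothing, since $\lambda^{-1}x\otimes1$ is a contracting homotopy on them.

\subsection{The spectral sequences}
A \emph{$k$-chain} in $M$ is a sequence $(v_1,\dots,v_k)$ with $yv_1=0$ and $xv_i+yv_{i+1}=0$ for $i<k$. For $k\ge1$, let $Z_k$ be the space of first entries of $k$-chains. Let $B_k$ be spanned by $yM$ and the vectors $xv_{k-1}$, where $v_{k-1}$ is the last entry of a $(k-1)$-chain. The $k$th page is $DS^k_{y,x}V=Z_k/B_k$, and its stable value is $DS^\infty_{y,x}V$. This is the definition of \cite[\S6.1]{ESS}, with chains written backwards and with alternating signs. Exchanging $x$ and $y$ defines $DS^k_{x,y}$.

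Every chain is a sum of chains in which the $v_i$ have weights $a,a+2,a+4,\dots$ for some $a$. For such vectors the chain condition reads $d(v_1+\dots+v_k)=xv_k$. Hence
\begin{equation}\label{eq:pages}
\begin{aligned}
(Z_k)_{(a)}&=\{z_a : z\in M_{\ge a},\ dz\in M_{\ge a+2k-1}\},\\
(B_k)_{(a)}&=\{(du)_a : u\in M_{\ge a-2k+3},\ du\in M_{\ge a}\}.
\end{aligned}
\end{equation}
For large $k$ these are the weight $a$ components of the cycles in $M_{\ge a}$ and of the boundaries in $M_{\ge a}$, respectively.

\subsection{The filtrations defined by $W(n)$}
Let $f$ run over all morphisms to $V$ from $W(n)_r$ and from $\Pi W(n)_r$. Following \cite[\S\S4.2, 4.4]{ESS}, put
\[
H^{(n,r)}=\sum_f\im DS_{x+y}f,\qquad F_nDS^\infty_{x,y}V=\sum_{r\in\C}\sum_f\im DS^\infty_{x,y}f,
\]
and define $F_nDS^\infty_{y,x}V$ likewise. In \cite{ESS} the second sum is written using the superspace $\Hom_{\mathfrak{sl}(1|1)}(W(n),V)$; splitting it by weight and parity gives our formula. That these subspaces form filtrations will come out of the proof.

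\section{Two filtrations on $DS_{x+y}$}

\subsection{The setting}
Let $H_{\le a}$ and $H_{\ge a}$ be the spaces of classes represented by cycles in $M_{\le a}$ and in $M_{\ge a}$. The space $H$ is graded by weights modulo $2\Z$, and on each graded piece we have obtained two finite chains of subspaces. They are functorial in $V$. We say that a class $e$ has \emph{type} $(p,q)$ if
\[
e\in H_{\le a}\iff a\in p+2\N,\qquad\qquad e\in H_{\ge a}\iff a\in q-2\N .
\]

For example, $H(W(n)_r)$ is an even line, spanned by a class $\omega$ of type $(r+n,r-n)$. Indeed, if $n\ge0$, then $d$ maps the even part onto the odd part, and its kernel on the even part is spanned by $w_{-n}+w_{-n+2}+\dots+w_n$. If $n<0$, then $d$ is injective on the odd part, and $\omega$ is the common class of the cycles $w_n,w_{n+2},\dots,w_{-n}$.

\subsection{Cutting a coboundary}

\begin{prop}\label{prop:cut}
For all $n\in\Z$ and $r\in\C$,
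\[
H^{(n,r)}=H_{\le r+n}\cap H_{\ge r-n}.
\]
More precisely, every even class in the intersection is the image of $\omega$ under a morphism $W(n)_r\to V$.
\end{prop}

\begin{proof}
The inclusion $\subseteq$ follows from the type of $\omega$. For the converse we may twist $V$ and shift its parity, so let $r=0$ and let $e$ be an even class in the intersection. Choose even representatives $z^-\in M_{\le n}$ and $z^+\in M_{\ge-n}$ of $e$. Then $z^--z^+=du$ for an odd vector $u$ with weights in $n+1+2\Z$. Cutting $u$ at $j\in n+2\Z$ gives a new representative of $e$:
\begin{equation}\label{eq:cut}
z(j):=z^--d(u_{\le j-1})=z^++d(u_{\ge j+1}).
\end{equation}
The first expression shows that its weights are at most $\max(n,j)$. The second shows that they are at least $\min(-n,j)$.

Suppose $n\ge0$. Then $z=z(n)$ has the form $z_{-n}+z_{-n+2}+\dots+z_n$, and $dz=0$ says that
\[
yz_{-n}=0,\qquad xz_{j-1}=-yz_{j+1},\qquad xz_n=0 .
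\]
The vectors $xz_{j-1}=-yz_{j+1}$ are killed by $x$ and $y$. So we get a morphism $W(n)\to V$ by sending each even $w_j$ to $z_j$ and each odd $w_j$ to $xz_{j-1}$. It takes $\omega$ to $e$.

Suppose $n<0$. For $n\le j\le-n$ the cycle $z(j)$ has the single weight $j$, so both $x$ and $y$ kill it. For $j\in n+1+2\Z$ with $|j|<|n|$, formula \eqref{eq:cut} gives $du_j=z(j-1)-z(j+1)$, that is,
\[
yu_j=z(j-1),\qquad xu_j=-z(j+1).
\]
So we get a morphism $W(n)\to V$ by sending each even $w_j$ to $z(j)$ and each odd $w_j$ to $u_j$. It also takes $\omega$ to $e$.
\end{proof}

Since the two chains are exhaustive, the proposition lets us recover them:
\begin{equation}\label{eq:recover}
H_{\le a}=\sum_{k\in\Z}H^{(0,a)+ka_1},\qquad H_{\ge a}=\sum_{k\in\Z}H^{(0,a)+ka_2}.
\end{equation}

\subsection{Tensor products and fullness}

\begin{lemma}\label{lem:retract}
Give $H$ the zero differential. There are even chain maps $\iota\colon H\to M$ and $\pi\colon M\to H$, inducing the identity on cohomology, such that $\iota(H_{\le a})\subseteq M_{\le a}$ and $\pi(M_{\le a})\subseteq H_{\le a}$ for all $a$. Another such pair exists with $\ge$ in place of $\le$.
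\end{lemma}

\begin{proof}
By Lemma \ref{lem:flags}, $M$ has a basis adapted to the $M_{\le a}$ and to $\im d\subseteq\ker d$. Identify $H$ with the span $E$ of the basis vectors lying in $\ker d$ but not in $\im d$. Let $\iota$ be the inclusion of $E$, and let $\pi$ be the coordinate projection onto $E$. Then $\pi$ sends each cycle to its class, so
\[
H_{\le a}\subseteq\pi(M_{\le a})=E\cap M_{\le a}\subseteq H_{\le a}.
\]
This gives both inclusions. The argument for $\ge$ is the same.
\end{proof}

\begin{thm}\label{thm:total}
$DS_{x+y}$ is a full, essentially surjective, symmetric monoidal functor from $\CC$ to $\Fil$.
\end{thm}

\begin{proof}
\emph{Objects.} Choose a basis of $H$ adapted to the $H_{\le a}$ and the $H_{\ge a}$. Each basis vector has a type, which we may write as $(s+m,s-m)$ with $m\in\Z$. By Proposition \ref{prop:cut} and \eqref{eq:order}, it spans a direct summand $\C_{(m,s)}$ or $\Pi\C_{(m,s)}$. So $H\in\Fil$. In particular $H(W(n)_r)=\C_{(n,r)}$, which proves essential surjectivity.

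\emph{Tensor products.} We claim that the K\"unneth isomorphism identifies
\[
H(V\otimes V')_{\le a}=\sum_bH_{\le b}\otimes H'_{\le a-b}.
\]
The inclusion $\supseteq$ follows by tensoring representatives. Conversely, the class of a cycle $z\in(M\otimes M')_{\le a}$ is $(\pi\otimes\pi')z$, which lies in the right-hand side by Lemma \ref{lem:retract}. The same holds for $\ge$. Hence the tensor product of adapted bases is adapted, and types add. As $\C_\vv\otimes\C_{\vv'}=\C_{\vv+\vv'}$, the K\"unneth isomorphism is an isomorphism in $\Fil$.

\emph{Fullness.} Let $\psi\colon H\to H'$ be a morphism in $\Fil$. By \eqref{eq:recover} it preserves both chains. Regard $\psi$ as an even class in $H(N)$, where $N=\Hom_\C(M,M')$. The chain map $\iota'\psi\pi$ represents this class and sends each $M_{\le a}$ into $M'_{\le a}$, so it lies in $N_{\le0}$. The other pair of maps in Lemma \ref{lem:retract} gives a representative in $N_{\ge0}$. By Proposition \ref{prop:cut} with $n=r=0$, the class $\psi$ is represented by an even $\g$-invariant vector of $N$, that is, by a morphism $M\to M'$. Composing it with the projection of $V$ onto its summand $M$ gives a morphism $V\to V'$ inducing $\psi$.
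\end{proof}

\section{Realizing the semisimplification}

\subsection{The associated graded functors}

\begin{lemma}\label{lem:gr}
The functors $\Gr_{a_1}$, $\Gr_{a_2}$ and $\Gr$ are full, essentially surjective and symmetric monoidal. There is a monoidal isomorphism $\Gr\circ\Gr_{a_1}\cong\Phi_\phi\circ\Gr\circ\Gr_{a_2}$.
\end{lemma}

\begin{proof}
The tensor structures are given by tensoring representatives, so the first sentence can be checked on lines. For $\Gr$ it is immediate. By \eqref{eq:order}, $\Gr_{a_1}\C_{(n,r)}$ is the line of degree $n$ and weight $r+n$, and $\Gr_{a_2}\C_{(n,r)}$ is the line of degree $n$ and weight $r-n$. This gives essential surjectivity and monoidality. A nonzero morphism $\Gr_{a_i}\C_\bb\to\Gr_{a_i}\C_\vv$ exists only if $\bb-\vv\in\N a_i$. In that case $\bb\ge\vv$, so it lifts to a morphism $\C_\bb\to\C_\vv$. This gives fullness.

Let $U\in\Fil$ and $\bb=(n,r)$. By definition, both $(\Gr_{a_1}U)[n]_{(r+n)}$ and $(\Gr_{a_2}U)[n]_{(r-n)}$ are quotients of $U^\bb$. If we decompose $U$ into lines, then both kernels are the sum of the lines with index strictly less than $\bb$. So the identity of $U^\bb$ induces an isomorphism between the two quotients. It is natural and monoidal, since it is the identity on representatives. The two weights differ by $2n$, which accounts for $\Phi_\phi$.
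\end{proof}

\subsection{Comparison with the spectral sequences}

\begin{prop}\label{prop:compare}
There are natural isomorphisms $\Gr_{a_1}H\cong DS^\infty_{x,y}V$ and $\Gr_{a_2}H\cong DS^\infty_{y,x}V$ matching the subspaces $F_n$. They carry the tensor structures to those given by $\ol v\otimes\ol{v'}\mapsto\ol{v\otimes v'}$.
\end{prop}

\begin{proof}
We treat the second isomorphism; for the first, exchange $x$ with $y$ and $\ge$ with $\le$. By \eqref{eq:recover} we have $(\Gr_{a_2}H)_{(a)}=H_{\ge a}/H_{\ge a+2}$. The map $z\mapsto z_a$ identifies this space with $(DS^\infty_{y,x}V)_{(a)}$, because by \eqref{eq:pages} both are the quotient of $\ker d\cap M_{\ge a}$ by
\[
(\im d\cap M_{\ge a})+(\ker d\cap M_{\ge a+2}).
\]
This is the usual convergence isomorphism. It respects tensor products, since $(z\otimes z')_{a+a'}=z_a\otimes z'_{a'}$ for $z\in M_{\ge a}$ and $z'\in M'_{\ge a'}$.

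In particular, $DS^\infty_{y,x}W(n)_r$ is the line of weight $r-n$ spanned by the image of $\omega$. By naturality, the weight $a$ part of $F_nDS^\infty_{y,x}V$ therefore corresponds to the image of $H^{(n,a+n)}$ in $H_{\ge a}/H_{\ge a+2}$. This image is $F_n(\Gr_{a_2}H)_{(a)}$ by definition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
Part (3) is Theorem \ref{thm:total}, and part (4) is Proposition \ref{prop:compare}. Composing with the functors of Lemma \ref{lem:gr}, we find that $DS^\infty_{x,y}$, $DS^\infty_{y,x}$, $DS^{ss}_{x,y}$ and $DS^{ss}_{y,x}$ are full, essentially surjective and symmetric monoidal, and that $DS^{ss}_{x,y}\cong\Phi_\phi\circ DS^{ss}_{y,x}$.

To finish (1), note that on $V^\sigma$ the elements $x,y$ act as $-y,x$. Up to alternating signs, the chains defining $DS^k_{x,y}(V^\sigma)$ are thus the chains defining $DS^k_{y,x}V$. So $DS^\infty_{x,y}(V^\sigma)=(DS^\infty_{y,x}V)^\sigma$, and the filtrations agree by \eqref{eq:Wsigma}. A monoidal functor preserves evaluation and coevaluation maps, hence duals. Therefore
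\[
DS^\infty_{x,y}(V^\vee)=\bigl(DS^\infty_{y,x}(V^*)\bigr)^\sigma\cong(DS^\infty_{y,x}V)^\vee ,
\]
naturally in $V$ and compatibly with tensor products.

To finish (2), recall that the semisimplification of $\CC$ is its quotient by the negligible morphisms, those $f$ with $\operatorname{tr}(gf)=0$ for all $g$. Let $S$ be $DS^{ss}_{x,y}$ or $DS^{ss}_{y,x}$. It preserves traces, so $Sf=0$ implies that $f$ is negligible. If $Sf\ne0$, there is a graded morphism $g'$ such that $g'\circ Sf$ is a projection onto a line, of trace $\pm1$. By fullness $g'=Sg$ for some $g$, so $f$ is not negligible. Thus $S$ induces an equivalence from the semisimplification of $\CC$ to $\Rep\g_m\times\Rep\G_m$. \qed

\section{Applications}

\subsection{Contragredient duality in each degree}
The following is the concluding theorem of \cite[\S4.2]{ESS}, with the sign of the twist corrected.

\begin{cor}
There are natural isomorphisms, compatible with tensor products,
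\[
DS^\infty_{x,y}(V^\vee)[n]\cong\bigl((DS^\infty_{x,y}V)[-n]_{2n}\bigr)^\vee .
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(1), the left side is $\bigl((DS^\infty_{y,x}V)[-n]\bigr)^\vee$. Now apply Theorem \ref{thm:main}(2) in degree $-n$.
\end{proof}

The twist is printed as $-2n$ in \cite{ESS}. Since $(-)^\vee$ preserves weights, the example $V=W(-1)$, $n=1$ forces the sign above.

\subsection{The surviving indecomposables}
The relevant part of the classification of indecomposables now follows from the theorem.

\begin{cor}
For an indecomposable $V\in\CC$, the following are equivalent:
\begin{enumerate}
\item $\sdim V\ne0$;
\item $DS_{x+y}V\ne0$;
\item $V$ is isomorphic to some $W(n)_r$ or $\Pi W(n)_r$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) because $\sdim H=\sdim V$. Assume (2). Up to parity, $H$ has a summand $\C_{(n,r)}$. By fullness there are morphisms $W(n)_r\to V\to W(n)_r$ with nonzero composite. Every endomorphism of $W(n)_r$ is a scalar, since its weight spaces are lines joined by nonzero arrows. So $W(n)_r$ is a summand of $V$.
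\end{proof}

\section{Appendix: the finite pages}

Formulas \eqref{eq:pages} are the usual ones for the spectral sequence of a filtered complex \cite[\S5.4]{W}. Up to a sign depending only on $k$, the differential of the $k$th page sends $z_a$ to $(dz)_{a+2k-1}$, and its cohomology is the next page. For completeness, we record the standard argument that recovers the statements of \cite[\S3]{ESS} on tensor products and duality of the finite pages.

\begin{prop}
For $k\ge1$, the functors $DS^k_{y,x}$ and $DS^k_{x,y}$ are symmetric monoidal, their differentials obey the Leibniz rule, and $DS^k_{x,y}(V^\vee)\cong(DS^k_{y,x}V)^\vee$ naturally as $\C\langle h\rangle$-modules.
\end{prop}

\begin{proof}
It suffices to treat $DS^k_{y,x}$. Let $z\in M_{\ge a}$ and $z'\in M'_{\ge a'}$ be as in the first line of \eqref{eq:pages}. The identity $d(z\otimes z')=dz\otimes z'\pm z\otimes dz'$ gives $Z_k\otimes Z'_k\subseteq Z_k(V\otimes V')$, together with the Leibniz rule. Let $u$ be as in the second line. Then $d(u\otimes z')-du\otimes z'=\pm u\otimes dz'$ lies in $(M\otimes M')_{\ge a+a'+2}$. Hence $B_k\otimes Z'_k\subseteq B_k(V\otimes V')$, and likewise with the factors exchanged.

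We obtain a map of complexes $DS^k_{y,x}V\otimes DS^k_{y,x}V'\to DS^k_{y,x}(V\otimes V')$. For $k=1$ it is the K\"unneth isomorphism for $y$, as in \S\ref{ssec:DS}. Taking cohomology and using the K\"unneth formula again passes from $k$ to $k+1$. The statement on duality follows as in \S\ref{ssec:proof}.
\end{proof}

\end{document}
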